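# Optimal bounds on inter-band heating in randomly driven interacting systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-particle theory and small simulations indicate that random multipolar drives excite few particles to higher bands within certain frequency windows. We show that a second-order resonance can defeat this protection, and that a short pause after each multipole removes the resonance. For interacting systems of any size and dimension, with band gap $\Delta$ and bounded local couplings $g$, we prove that the paused drive of order $n$ has a particle loss time of at least order $g^{-1}(\Delta/g)^{2n+3}$. Its prethermal lifetime is at least of order $g^{-1}(\Delta/g)^{2n+1}$. Both exponents are optimal. A second drive, made of smooth pulses with random phases, needs no window and makes both times stretched exponential in $\Delta/g$.

*Introduction.—* Time-dependent control lets a quantum simulator realize Hamiltonians and phases that its static hardware does not offer [1]. The drive also deposits energy, and in a lattice it does so in two ways: it heats the particles within the lowest band, and it promotes them to higher bands. Faster driving slows the first process but tends to accelerate the second. Experiments therefore have to compromise [2] or cancel individual transitions by interference [3].

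For periodic drives both processes are under rigorous control. Energy absorption is exponentially slow in the frequency [4,5], and a dressed band occupation is long-lived when the gap is large and resonances are avoided [6]. Stretched-exponential lifetimes are also known for smooth quasi-periodic drives [7] and for other deterministic drives with specially arranged discrete spectra [8].

Much less is proved for random drives. Random multipolar driving of order $n$ ($n$-RMD) with step duration $T$ has a prethermal lifetime $\tau_{\rm pre}\sim T^{-(2n+1)}$ according to the golden rule, numerics [9] and a 78-qubit experiment [10]. The rigorous bound is only $T^{-n}$, rising to $\exp[c\ln^2(1/T)]$ in the Thue-Morse limit [11]. A recent general theory leaves a similar gap between golden-rule and non-perturbative exponents, and suggests that it is intrinsic [8].

Higher bands were first included by Zhao, Knolle, Moessner and Mintert [12]. They found windows of $T$ in which the particle loss time $\tau_{\rm loss}$ of a two-band Bose-Hubbard model (BHM) is strongly enhanced. Their evidence consists of simulations of four particles on eight sites and a solvable model that omits both the interactions and the modulation of the hopping. Whether the enhancement survives in a large interacting system was left unproved.

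Here we settle this question for systems with bounded local couplings. For the unmodified drive the enhancement can fail completely, whatever the order $n$. After a small change of the protocol it holds for every such system, with exponents that we determine exactly. The proof also establishes the $T^{-(2n+1)}$ law for ordinary single-band RMD. Finally, we construct a random drive whose lifetimes exceed every power of the gap, with no tuning to the gap.

We first define the model and state the many-body bounds. We then use a two-level system to show that the bounds are sharp and that the unmodified drive fails. The window-free drive comes last. All proofs are in the appendices.

*The model.—* We consider $L$ sites with the Hamiltonian

$$H(t)=\Delta N+V_0+\xi(t)V_1,\qquad |\xi(t)|\le1 .\tag{1}$$

Here $N=\sum_iN_i$ counts particles in the upper band, and the on-site operators $N_i$ have eigenvalues in $\{0,\dots,\nu\}$. Each of $V_0$ and $V_1$ is a sum of Hermitian terms acting on sets $X$ of at most $\kappa$ sites, with

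$$\sum_{X\ni i}\big(\|V_{0,X}\|+\|V_{1,X}\|\big)\le g\quad\text{for all }i .\tag{2}$$

Neither $V_0$ nor $V_1$ has to conserve $N$. The geometry is arbitrary, and the sites may carry spins, fermions or bosons.

In the BHM of Ref. [12], $N$ is the d-band population. The static part $V_0$ contains the hopping rates $J_s,J_d$, the on-site potentials and all interactions, including pair transfer between the bands. The driven part is

$$V_1=\delta J_s\sum_l\big(-b^\dagger_{s,l+1}b_{s,l}+\eta\, b^\dagger_{d,l}b_{s,l}+{\rm h.c.}\big).$$

This model satisfies Eq. (2) in two settings:

- At finite density, it does so with any fixed cap on the site occupations.
- Without a cap, we use first quantization and let the $L$ "sites" be the particles. Then $\kappa=2$ and $\nu=1$. The scale $g$ is the single-particle scale plus a term of order $UN_{\rm tot}$, where $U$ is the largest interaction and $N_{\rm tot}$ the particle number. It does not depend on the lattice size.

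Let $\bar V$ be the part of $V_0$ that commutes with $N$. We measure inter-band and intra-band heating by

$$\delta_N(t)=\frac{|\mathbb E\langle N\rangle_t-\langle N\rangle_0|}{L},\qquad \delta_E(t)=\frac{|\mathbb E\langle \bar V\rangle_t-\langle \bar V\rangle_0|}{gL},$$

where $\mathbb E$ averages over the drive. The times $\tau_{\rm loss}$ and $\tau_{\rm pre}$ are the first at which $\delta_N$ and $\delta_E$ reach a fixed small threshold.

RMD is built from the steps $U_0^\pm=e^{-iTH_\pm}$, where $H_\pm$ is Eq. (1) with $\xi=\pm1$. The multipoles $U_{l+1}^\pm=U_l^\mp U_l^\pm$ are defined recursively, and $n$-RMD applies $U_n^+$ or $U_n^-$ independently with equal probability. We write $\epsilon=gT$ and consider

$$\Delta T=2\pi q/2^j,\qquad 0\le j\le n,\tag{3}$$

with $q$ a positive integer. At weak coupling, the windows of Ref. [12] are centered on such points. A mismatch of order $g$ in $\Delta$ can be absorbed into $V_0$, so Eq. (3) describes intervals of finite width.

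*Prethermalization and particle loss in the windows.—* Every point (3) satisfies $e^{-i2^n\Delta TN}=1$. Over a whole multipole the gap therefore produces no phase, and any residual inter-band coupling can add up coherently.

To prevent this, we switch the drive off ($\xi=0$) for a time $\alpha/\Delta$ after each multipole. The angle $\alpha\in(0,2\pi)$ is fixed and satisfies

$$e^{im\alpha}\ne1\quad\text{for }1\le m\le(2n+3)\kappa\nu .\tag{4}$$

This excludes only finitely many values. We call the resulting protocol *paused RMD*.

**Theorem 1.** *Assume Eqs. (2)–(4) and $\epsilon\le1$. Set $r=n+1-j$, and let $r'=r+1$ if $j=0$ and $r'=r$ otherwise. For every initial state and all $t\ge0$, paused $n$-RMD obeys*

$$\delta_E(t)\le C\big(\epsilon+\epsilon^{2r}\,t/T\big),\qquad \delta_N(t)\le C\big(\epsilon+\epsilon^{2r'}\,t/T\big).\tag{5}$$

*The constant $C$ depends only on $n,\kappa,\nu,\alpha$. The bound on $\delta_E$ also holds without the pause.*

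In the main window $T=2\pi/\Delta$, and for large $\Delta/g$, this gives

$$g\tau_{\rm pre}\gtrsim(\Delta/g)^{2n+1},\qquad g\tau_{\rm loss}\gtrsim(\Delta/g)^{2n+3},\tag{6}$$

uniformly in the system size. Only $O(\epsilon)$ particles per site therefore change band during the guaranteed prethermal time. In the windows with $j\ge1$, both exponents are $2(n-j)+1$. The same lifetimes hold for typical individual realizations (Appendix B).

Setting $N=0$ and omitting the pause gives $g\tau_{\rm pre}\gtrsim(gT)^{-(2n+1)}$ for single-band RMD. This raises the rigorous exponent from $n$ to $2n+1$. The bound of Ref. [11] holds for every sequence of multipoles, whereas ours uses their randomness.

The proof writes the two blocks as $U^\pm=U_*e^{\pm W}$, where $W$ is local and of order $\epsilon^r$. An observable $O$ conserved by the midpoint $U_*$ changes on average by

$$\tfrac12\big(e^{-W}Oe^{W}+e^{W}Oe^{-W}\big)-O=\tfrac12[W,[W,O]]+\dots,$$

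which is quadratic in $W$. The same cancellation underlies randomized gate synthesis [13]. The pause ensures that $U_*$ conserves a dressed version of $N$, by a normal form of the kind used in Refs. [5,6,14]. In the windows with $j=0$ the leading term of $W$ conserves $N$ as well, which yields two more powers of $\epsilon$.

*Tractable model for sharpness and resonant loss.—* Without interactions and on-site potentials, the BHM mode of quasi-momentum $k$ is a two-level system. Up to a multiple of the identity,

$$H_\pm=(\Delta/2+z\pm b)\,\sigma_z\pm a\,\sigma_x ,\tag{7}$$

with $z=(J_s-J_d)\cos k$, $a=\eta\,\delta J_s$ and $b=\delta J_s\cos k$. Independent copies of Eq. (7) belong to the class (1). The solvable model of Ref. [12] is the case $b=0$. Below, $a,b,z$ are fixed multiples of $g$, and $\epsilon\to0$.

**Proposition 2.**

*(a) Fix $n$, $j$ and $q$, with $q$ odd if $j\ge1$. There are systems for which paused RMD has $\tau_{\rm loss}\asymp T\epsilon^{-2r'}$, and systems for which it has $\tau_{\rm pre}\asymp T\epsilon^{-2r}$. Neither lifetime exponent in Theorem 1 can be improved.*

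*(b) Take Eq. (7) with $z=0$, $ab\ne0$ and $\Delta T=2\pi$, and start in the lower band. For every $n\ge1$ and every realization of $n$-RMD without the pause, the upper-band population at times $t\in2T\mathbb N$ with $t\le\pi/\Omega_R$ is*

$$\frac{4b^2}{a^2+4b^2}\sin^2\Omega_Rt+O(\epsilon),\qquad \Omega_R=\frac{|a|\sqrt{a^2+4b^2}}{\Delta}.\tag{8}$$

For example, take a non-interacting condensate at $k=0$ with $\eta=1$, and tune $T$ to the gap of that mode. Then 80% of the particles reach the d-band after a time $\pi\Delta/(2\sqrt5\,\delta J_s^2)$. This has the same order, $\Delta/g^2$, as the loss time outside all windows, and raising $n$ does not help.

The responsible coupling $2ab/\Delta$ is the product of the hopping modulation and the inter-band drive. It is even in $\xi$, so alternating signs cannot cancel it. Ref. [12] noticed deviations from its solvable model when the hopping modulation was kept at a small gap. Part (b) shows that the omitted term can matter at an arbitrarily large gap. It does not contradict the simulations reported there, which use other parameters and another initial state. By Theorem 1, the pause restores the loss time (6) in this example.

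*Protection of prethermalization without windows.—* Paused RMD still requires $T$ to be matched to the gap, and its lifetimes are power laws. Both restrictions disappear if we shape the pulses.

Choose an integer $p\ge2$ and a carrier frequency $\omega$. Divide time into blocks of duration $\tau$. In block $M$, with $t$ measured from its center, set

$$\xi(t)=\chi(t)\cos(\omega t+\varphi_M),\qquad \chi(t)=e^{1-\cosh(t/w)},\qquad w=\frac p\omega,\quad \tau=2w\ln 2p .\tag{9}$$

The envelope reaches full amplitude in every block. For independent uniform phases $\varphi_M$, the drive is random and its power spectrum is continuous.

**Theorem 3.** *There are constants $c,C>0$, depending only on $\kappa$ and $\nu$, with the following property. Assume Eq. (2), $\Delta\ge(2p+1)\omega$ and $\zeta:=pg\tau\le c$. Then for every initial state, every sequence of phases and all $t\ge0$,*

$$\delta_N(t),\ \delta_E(t)\le C\big(\zeta+e^{-p}\,t/\tau\big).\tag{10}$$

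*No average over the drive is needed.*

Suppose that only a lower bound $\Delta_0$ on the gap is known. Choosing $\omega=\Delta_0/(2p+1)$ gives $\zeta=2p^2(2p+1)\ln(2p)\,g/\Delta_0$. We take the largest $p$ for which $\zeta\le c$ and $C\zeta$ is at most half the threshold. For large $\Delta_0/g$ this yields

$$g\tau_{\rm loss},\ g\tau_{\rm pre}\ \ge\ \exp\!\Big[c'\Big(\frac{\Delta_0/g}{\ln(\Delta_0/g)}\Big)^{1/3}\Big],\tag{11}$$

where $c'>0$ depends only on $\kappa$, $\nu$ and the threshold. One waveform works for every $\Delta\ge\Delta_0$. The bound (11) outgrows that of RMD at every fixed order, and also the Thue-Morse bound of Ref. [11], although it includes the higher band. The price is a spectrum concentrated near the carrier frequency.

A process that absorbs a net number $l$ of photons and changes $N$ by $m$ is detuned by a combination of $l\omega$ and $m\Delta$. Up to order $p$, this detuning is at least $\omega$ unless $l=m=0$. The analytic envelope suppresses each detuned process by $e^{-w\omega}=e^{-p}$, and the remaining processes depend neither on the phase nor on the gap. We prove this by shifting the pulse in imaginary time, a classical device from the theory of adiabatic invariants [15].

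*Discussion.—* Suppression of inter-band heating under random driving survives interactions and the thermodynamic limit, provided that coherent resonances are detuned. For sudden switching, one pause per multipole suffices, and Eq. (5) gives the optimal hierarchy of windows. With shaped pulses, no window is needed.

The results have three limitations. First, they require bounded local couplings. They do not cover uncapped bosons at fixed density and interaction strength in infinite volume, a case listed as open even for periodic drives in Ref. [16]. Second, the constants are not optimized, so the theorems give scaling laws and no numerical lifetimes for a particular experiment. Third, we do not know whether the exponent $1/3$ in Eq. (11) is optimal.

A direct experimental test would be to measure the d-band population of a weakly interacting condensate in the main window, with and without the pause.

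## Appendix A: Details of the local expansion

We construct conserved quantities as truncated power series, and then bound the truncation error for the true dynamics. The locality estimates follow Refs. [4,5].

*Potentials.—* A potential is a family $A=(A_X)$ of operators, with $A_X$ supported on the set $X$ (and even, for fermions). It represents the operator $\sum_XA_X$. The product $(AB)_Z=\sum_{X\cup Y=Z}A_XB_Y$ is associative and represents the operator product. Its unit sits on the empty set.

For $A_\emptyset=0$, define $|A|=\max_i\sum_{X\ni i}\|A_X\|$. The represented operator has norm at most $L|A|$. We call $A$ $\kappa_A$-local if $A_X=0$ whenever $X$ has more than $\kappa_A$ sites.

Only overlapping terms contribute to a commutator. Hence $[A,B]$ is $(\kappa_A+\kappa_B)$-local, and

$$|[A,B]|\le2(\kappa_A+\kappa_B)|A||B| .\tag{A1}$$

Indeed, a site in $X\cup Y$ lies in $X$ or in $Y$, and the two cases contribute at most $2\kappa_A|A||B|$ and $2\kappa_B|A||B|$.

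The rotation $\mathcal R_\theta A=e^{i\theta N}Ae^{-i\theta N}$ acts term by term and preserves supports and norms. The component of charge $m$ is

$$A^{(m)}=\frac1{2\pi}\int_0^{2\pi}e^{-im\theta}\,\mathcal R_\theta A\,d\theta .$$

It satisfies $[N,A^{(m)}]=mA^{(m)}$ and $|A^{(m)}|\le|A|$, and it vanishes for $|m|>\kappa_A\nu$. Also $|[N,A]|\le\kappa_A\nu|A|$. We call $A$ *neutral* if $A=A^{(0)}$. In particular, $\bar V=V_0^{(0)}$.

*Truncated series.—* Replace $V_0,V_1$ by $\lambda V_0,\lambda V_1$, and work modulo $\lambda^{p+1}$. Let $\mathfrak L$ be the set of series $A=\sum_{d=1}^p\lambda^dA_d$ in which $A_d$ is $d\kappa$-local.

This is a nilpotent Lie algebra, so the Magnus and Baker-Campbell-Hausdorff (BCH) series [17] terminate in it. With $V(t)=V_0+\xi(t)V_1$, the propagator up to time $t$ is

$$e^{-i\Delta tN}e^{A},\qquad A\in\mathfrak L,\qquad A_1=-i\int_0^t\mathcal R_{\Delta s}V(s)\,ds .\tag{A2}$$

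*From series to dynamics.—* The following lemma turns an identity between series into a norm bound.

**Lemma.** *Let $U$ be the propagator of a block of duration $\tau$, possibly random. Let $O\in O_0+\mathfrak L$ with $O_0=0$ or $O_0=N$. Suppose that $\mathbb E\,U^{-1}OU-O=E\in\mathfrak L$ modulo $\lambda^{p+1}$. Then at $\lambda=1$,*

$$\frac{\|\mathbb E\,U^\dagger OU-O\|}{L}\le\sum_{d=1}^p|E_d|+\sum_{d=0}^p x^{p+1-d}|O_d|,\qquad x=2(p+2)\kappa g\tau .\tag{A3}$$

*Proof.* Write $U=e^{-i\Delta\tau N}U_I$, where $U_I$ is generated by $\lambda\mathcal R_{\Delta t}V(t)$. Expand $U_I^\dagger(\mathcal R_{\Delta\tau}O_d)U_I$ in a Dyson series through order $p-d$. Summed over $d$ and averaged, the retained terms give $O+E$.

The exact remainder for $O_d$ is a time integral of a $(p+1-d)$-fold commutator, conjugated by a unitary. The integration volume is at most $\tau^{p+1-d}$. By Eq. (A1), each commutator costs a factor of at most $2(p+2)\kappa g$. ∎

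For independent blocks, the change of $\mathbb E\langle O\rangle/L$ over $M$ blocks is at most $M$ times the right side of Eq. (A3). Within a block we use $[N,\bar V]=0$, which gives

$$|\partial_t\langle N\rangle|\le\kappa\nu gL,\qquad|\partial_t\langle\bar V\rangle|\le4\kappa g^2L .\tag{A4}$$

## Appendix B: Bounds for multipolar driving

We prove Theorem 1, taking $p=2n+3$. The block duration $\tau=2^nT+\alpha/\Delta$ lies between $T$ and $2^{n+1}T$.

Call a series *regular* if $|A_d|\le C\epsilon^d$ for all $d$, with $C$ as in the theorem. By Eq. (A1), the Magnus exponents of a block and of its parts are regular. Commutators, BCH products, rotations and charge projections preserve regularity. So does division of the charge-$m$ component by $1-e^{im\alpha}$ for $m\neq0$, by Eq. (4). All series in $\mathfrak L$ below arise from finitely many such operations.

*Difference between the blocks.—* This step adapts the matching of Magnus coefficients in Ref. [11] to a large gap. For $l\ge j$ we have $e^{-i2^l\Delta TN}=1$, so $U_l^\pm=e^{B_l^\pm}$ with $B_l^\pm\in\mathfrak L$.

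Define $Z_l$ by $U_l^+=U_l^-e^{Z_l}$. The multipole recursion gives

$$e^{Z_{l+1}}=(U_l^-)^{-1}e^{-Z_l}\,U_l^-\,e^{Z_l}.$$

If $Z_l$ starts at degree $d\ge1$, BCH yields

$$Z_{l+1}=[B_l^-,Z_l]+O(\lambda^{d+2}).\tag{B1}$$

Each level thus raises the degree by one, and $W:=Z_n/2=O(\lambda^r)$.

If $j=0$, every step lasts a whole number of periods $2\pi/\Delta$. By Eq. (A2), the first-degree coefficients of all $B_l^\pm$ and of $Z_0$ are then neutral. Equation (B1) shows that $W_r$ is neutral in this case.

The pause multiplies both multipoles from the left by the same unitary. The paused blocks therefore also satisfy $U^+=U^-e^{2W}$. With $U_*=U^-e^W$ we obtain

$$U^\pm=U_*e^{\pm W},\qquad U_*=e^{-i\alpha N}e^{A}.$$

The coefficient $A_1$ is the mean of those of the two blocks. Since the blocks have opposite $\xi(t)$,

$$A_1=-i\int_0^\tau\mathcal R_{\Delta t}V_0\,dt,\qquad A_1^{(0)}=-i\tau\bar V .$$

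*Normal form.—* Replace $U_*$ by $e^{-\lambda^dG}U_*e^{\lambda^dG}$. This leaves the coefficients of $A$ below degree $d$ unchanged, and adds $(1-\mathcal R_\alpha)G$ to $A_d$. The choice

$$G=-\sum_{m\ne0}\frac{A_d^{(m)}}{1-e^{im\alpha}}$$

makes the new $A_d$ neutral. Doing this for $d=1,\dots,p$ in turn gives

$$U_*=e^{S}e^{-i\alpha N}e^{D}e^{-S},$$

with $S$ and $D$ regular, $D$ neutral, and $D_1=-i\tau\bar V$.

Both $\tilde N=e^SNe^{-S}$ and $\tilde D=ie^SDe^{-S}$ commute with $U_*$. For either choice of $O$,

$$\mathbb E\,U^{-1}OU-O=\big[\cosh({\rm ad}\,W)-1\big]O .\tag{B2}$$

*Energy.—* The series $\tilde D$ starts at degree one, so Eq. (B2) starts at degree $2r+1$. By the Lemma, $\mathbb E\langle\tilde D\rangle$ changes by at most $CL\epsilon^{2r+1}$ per block. Moreover, $\|\tilde D-\tau\bar V\|\le CL\epsilon^2$ at $\lambda=1$. Dividing by $g\tau L\ge\epsilon L$ and using Eq. (A4) proves the bound on $\delta_E$.

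Without the pause, $U_*=e^A$ and $A_1=-i\tau\bar V$, because $\Delta\tau\in2\pi\mathbb Z$. The same argument then applies with $\tilde D=iA$.

*Particle number.—* For $O=\tilde N$, Eq. (B2) starts at degree $2r$. Since $\|\tilde N-N\|\le CL\epsilon$, the Lemma and Eq. (A4) prove the bound on $\delta_N$ for $j\ge1$.

Now let $j=0$, so that $p=2r+1$ and $[W_r,N]=0$. Then $[W,\tilde N]$ starts at degree $r+1$, with coefficient

$$Q=[W_{r+1},N]+[W_r,[S_1,N]] .$$

A commutator with $N$ has no neutral component, and a commutator with $W_r$ preserves charge. Hence $Q^{(0)}=0$. Equation (B2) reduces to $\lambda^pF$, where $F=\frac12[W_r,Q]$ also has $F^{(0)}=0$.

We remove this term by adding $\lambda^pG$ to $\tilde N$, with

$$G=\sum_{m\ne0}\frac{F^{(m)}}{1-e^{im\alpha}} .$$

Modulo $\lambda^{p+1}$, the addition changes the left side of Eq. (B2) by $\lambda^p(\mathcal R_\alpha-1)G=-\lambda^pF$. The corrected $\tilde N$ therefore satisfies the Lemma with $E=0$. Its mean changes by at most $CL\epsilon^{p+1}=CL\epsilon^{2r+2}$ per block. This completes the proof of Theorem 1. ∎

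*Individual realizations.—* Let $X_M$ be $\langle\tilde D\rangle/(g\tau L)$ or $\langle\tilde N\rangle/L$ after $M$ blocks. Let $\Gamma$ be $\epsilon^{2r}$ or $\epsilon^{2r'}$, respectively. We have shown that the conditional mean of each increment is at most $C\Gamma$ in modulus.

For a single block, $e^{\mp{\rm ad}W}-1$ replaces the bracket in Eq. (B2). The Lemma then bounds each increment by $C\sqrt\Gamma$. Doob's inequality for the martingale part gives

$$\Pr\Big[\max_{M'\le M}|X_{M'}-X_0|>\delta+CM\Gamma\Big]\le CM\Gamma/\delta^2 .$$

The lifetimes thus hold with any prescribed probability below one, at the cost of a constant factor.

## Appendix C: The two-level model

*Sharpness.—* To prove Proposition 2(a), take Eq. (7) with $b=0$ and $az\ne0$. The pause is diagonal, and $U^-=\sigma_zU^+\sigma_z$. The averaged evolution therefore keeps diagonal states diagonal. It multiplies $\langle\sigma_z\rangle$ by $1-2P$ in each block, where $P$ is the transition probability of one multipole.

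We use the recursion of Ref. [12]. Write $U_l^\pm=C_{l,0}+i(\pm C_{l,1}\sigma_{[l]}+C_{l,2}\sigma_z)$, where $\sigma_{[l]}$ alternates between $\sigma_x$ and $\sigma_y$. Multiplying out $U_l^\mp U_l^\pm$ gives

$$C_{l+1,0}=1-2C_{l,2}^2,\qquad C_{l+1,2}=2C_{l,0}C_{l,2},\qquad|C_{l+1,1}|=2|C_{l,1}C_{l,2}| .$$

With $E_0=\sqrt{(\Delta/2+z)^2+a^2}$ and $\theta=E_0T$, it follows that

$$\sqrt P=|C_{n,1}|=\frac{|a\sin\theta|}{E_0}\prod_{l=0}^{n-1}2|C_{l,2}| .\tag{C1}$$

In the window (3), $|a|/E_0\asymp\epsilon$ and $\theta=\pi q/2^j+zT+O(\epsilon^2)$. By induction,

$$C_{l,0}=\cos2^l\theta+O(\epsilon^2),\qquad C_{l,2}=-\sin2^l\theta+O(\epsilon^2).$$

The quantity $|\sin2^l\theta|$ is of order one for $l<j$, and of order $\epsilon$ for $l\ge j$. Hence $P\asymp\epsilon^{2r'}$ and $\tau_{\rm loss}\asymp T\epsilon^{-2r'}$. Since $\bar V=z\sigma_z$ on each site, the same system saturates the energy bound for $j\ge1$.

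For the energy bound at $j=0$, take a system with $N=0$ and $H_\pm=z\sigma_z\pm a\sigma_x$. Equation (C1) applies with $\Delta$ set to zero. Now $|C_{0,1}|\asymp\epsilon$ and $|C_{l,2}|\asymp\epsilon$ for all $l<n$. Thus $P\asymp\epsilon^{2n+2}$, as required.

*Resonant loss.—* In the setting of Proposition 2(b), $H_\pm=E_\pm\hat n_\pm$ with $\hat n_\pm^2=1$ and

$$E_\pm=\frac\Delta2\pm b+\frac{a^2}\Delta+O(g\epsilon^2),\qquad \hat n_\pm=\sigma_z\pm\frac{2a}{\Delta}\sigma_x+O(\epsilon^2).$$

Since $\Delta T/2=\pi$, we have $U_0^\pm=-e^{-iTh_\pm}$, where

$$h_\pm=(E_\pm-\Delta/2)\,\hat n_\pm=\pm b\sigma_z+\bar h+O(g\epsilon^2),\qquad\bar h=\frac a\Delta(a\sigma_z+2b\sigma_x).$$

The commutator $[h_+,h_-]$ is $O(g^2\epsilon)$. The first-order Trotter bound therefore gives $U_1^\pm=e^{-2iT\bar h}+O(\epsilon^3)$ for both signs.

Every $n$-RMD sequence with $n\ge1$ is a string of these two dipoles. A time $t\le\pi/\Omega_R$ contains $O(\epsilon^{-2})$ of them, so the propagator is $e^{-it\bar h}+O(\epsilon)$. The Rabi formula for $\bar h$ gives Eq. (8). ∎

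## Appendix D: Bounds for pulses with random phases

We prove Theorem 3. Constants now depend only on $\kappa$ and $\nu$, and in particular not on $p$.

*Norm.—* Equip $\mathfrak L$ with

$$\|A\|_*=2p\kappa\sum_{d=1}^pe^d|A_d| .$$

Equation (A1) implies $\|[A,B]\|_*\le\|A\|_*\|B\|_*$. Both $\lambda V_0$ and $\lambda V_1$ have norm at most $\gamma:=2ep\kappa g$. We have $1/\Delta\le w\le\tau$ and $\gamma\tau=2e\kappa\zeta$. Choosing $c$ small therefore makes $\gamma/\Delta$, $\gamma w$ and $\gamma\tau$ as small as needed. All $O(\cdot)$ terms below refer to $\|\cdot\|_*$.

The time-ordered exponential of $B(t)\in\mathfrak L$ is $e^\Omega$, where [17]

$$\dot\Omega=\frac{{\rm ad}\,\Omega}{e^{{\rm ad}\,\Omega}-1}\,B .$$

For $\|\Omega\|_*\le1$, the operator acting on $B$ has norm at most 2, depends Lipschitz continuously on $\Omega$, and equals the identity at $\Omega=0$. Suppose that $\beta=\int\|B\|_*dt\le1/2$, and likewise for a second generator $B'$. Gronwall's inequality gives

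$$\|\Omega\|_*\le2\beta,\qquad\Big\|\Omega-\!\int\! B\,dt\Big\|_*\le C\beta^2,\qquad\|\Omega-\Omega'\|_*\le C\!\int\!\|B-B'\|_*dt .\tag{D1}$$

Products of exponentials are the special case of piecewise constant $B$.

*Static dressing.—* For $Y\in\mathfrak L$ with $Y^{(0)}=0$, set

$$S=\frac{i}{2\pi\Delta}\int_0^{2\pi}(\theta-\pi)\,\mathcal R_\theta Y\,d\theta .$$

Then $\Delta[N,S]=Y$ and $\|S\|_*\le\pi\|Y\|_*/(2\Delta)$. With $f(u)=(1-e^{-u})/u$,

$$e^{-S}(\Delta N+\lambda V_0)e^S=\Delta N+Y+Q(Y),\qquad Q(Y)=[f({\rm ad}\,S)-1]Y+e^{-{\rm ad}\,S}\lambda V_0 .$$

On the ball $\|Y\|_*\le4\gamma$, we have $Q(Y)=\lambda V_0+O(\gamma^2/\Delta)$, and $Q$ has Lipschitz constant $O(\gamma/\Delta)$. The map $Y\mapsto Q(Y)^{(0)}-Q(Y)$ is thus a contraction of this ball. At its fixed point,

$$e^{-S}H(t)e^S=\Delta N+D+\xi(t)V',\qquad D=\lambda\bar V+O(\gamma^2/\Delta),$$

where $D$ is neutral, $V'=e^{-{\rm ad}\,S}\lambda V_1$, and $\|D\|_*,\|V'\|_*\le2\gamma$.

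*A single pulse.—* First extend the envelope to the whole time axis and shift it by $s$. In the interaction picture of $\Delta N+D$, the generator is

$$B_s(t)=-i\chi(t-s)\cos(\omega t+\varphi)\,\mathcal R_{\Delta t}\,e^{it\,{\rm ad}D}V' .$$

Its norm is at most $2\gamma|\chi(t-s)|e^{|t|/w}$, because $2\gamma w\le1$.

Let $\Omega(\varphi,s)$ be its Magnus exponent over $-\infty<t<\infty$. This is a finite sum of iterated integrals, and it is analytic in $s$ for $|{\rm Im}\,s|<\pi w/2$. For $s=0$ and $s=\pm iw$, we have $|\chi(t-s)|\le\exp[1-\frac12\cosh(t/w)]$. At these points $\beta\le C\gamma w$, and so $\|\Omega(\varphi,s)\|_*\le1$.

For real $s$, the substitution $t\to t+s$ gives

$$\Omega(\varphi,s)=\mathcal R_{\Delta s}\,e^{is\,{\rm ad}D}\,\Omega(\varphi+\omega s,0).$$

Let $\Omega_{l,m}(s)$ be the charge-$m$ part of the coefficient of $e^{il\varphi}$. Only $|l|\le p$ occurs, since each factor of $B_s$ carries at least one power of $\lambda$. The last identity becomes

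$$\Omega_{l,m}(0)=e^{-is(l\omega+m\Delta)}\,e^{-is\,{\rm ad}D}\,\Omega_{l,m}(s),$$

and it extends to complex $s$ by analyticity. Taking $s=-iw\,{\rm sgn}(l\omega+m\Delta)$ yields

$$\|\Omega_{l,m}(0)\|_*\le e^{1-w|l\omega+m\Delta|}.\tag{D2}$$

Because $\Delta\ge(2p+1)\omega$, the numbers $l\omega+m\Delta$ with $|l|\le p$ are spaced at least $\omega$ apart. Since $w\omega=p$, the sum of Eq. (D2) over $(l,m)\ne(0,0)$ is at most $2e/(e^p-1)$.

Cutting the pulse off at $|t|=\tau/2$ changes the generator by an integrated norm of at most

$$4\gamma w\int_{\ln2p}^\infty e^{1-\cosh u+u}\,du\le8e\gamma w\,e^{-p}.$$

By Eq. (D1), the exponent of the actual pulse is therefore

$$\Omega_{\rm cut}(\varphi)=\Omega_*+O(e^{-p}),\qquad\Omega_*:=\Omega_{0,0}(0),$$

uniformly in $\varphi$. The series $\Omega_*$ is neutral and independent of $\varphi$. It is $O(\gamma^2w^2)$, because $\int B_0\,dt$ contains only $l=\pm1$.

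*Conserved quantities.—* The block propagator satisfies $e^{-S}U(\varphi)e^S=e^{-i\Delta\tau N}e^{K(\varphi)}$, where

$$e^{K(\varphi)}=e^{-iD\tau/2}\exp\!\big[\mathcal R_{\Delta\tau/2}\,\Omega_{\rm cut}(\varphi)\big]\,e^{-iD\tau/2}.$$

Define $K$ by the same formula with $\Omega_*$ in place of $\Omega_{\rm cut}(\varphi)$. Then $K$ is neutral, and Eq. (D1) gives

$$K(\varphi)=K+O(e^{-p}),\qquad K=-i\tau\lambda\bar V+O(\gamma^2\tau^2).\tag{D3}$$

Both $O=N$ and $O=K$ commute with $N$ and with $K$. Their change over one block in the dressed frame is thus

$$e^{-K(\varphi)}Oe^{K(\varphi)}-O=f\big({\rm ad}\,K(\varphi)\big)\,[O,K(\varphi)-K].$$

This is $O(pe^{-p})$ for $O=N$, and $O(\gamma\tau e^{-p})$ for $O=K$.

Now set $\tilde N=e^SNe^{-S}$ and $\tilde H=ie^SKe^{-S}/\tau$, and apply the Lemma at each fixed $\varphi$. The first sum in Eq. (A3) is at most $\|E\|_*/(2p\kappa)$. For small $c$ we have $x\le1/e$, so the second sum is at most $e^{-p-1}\sum_de^d|O_d|$. At $\lambda=1$, and for every phase, we obtain

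$$\|U^\dagger\tilde NU-\tilde N\|\le CLe^{-p},\qquad\|U^\dagger\tilde HU-\tilde H\|\le CLg\,e^{-p}.$$

Finally, $\|\tilde N-N\|\le CLg/\Delta\le CL\zeta$, and Eq. (D3) gives $\|\tilde H-\bar V\|\le CLg\zeta$. Summing over the completed blocks, and using Eq. (A4) for the last incomplete one, proves Eq. (10). ∎
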